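\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry,hyperref}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spherevol}{SphereVol}
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\D}{\mathsf{D}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}

\begin{document}
\title{Boundary representations and the spherical volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed oriented negatively curved manifold of dimension $n\geq3$, with fundamental group $\Gamma$. Song realized the spherical volume of $M$ by a mass-minimizing cycle in an ultralimit of spherical quotients. We realize it in the quotient, by $\Gamma$ itself, of the unit sphere of a boundary representation. This quotient is smooth outside a discrete set, and the minimizer represents the fundamental class. By a separate and softer construction, we also prove Song's conjecture on equivariant minimal surfaces in the form in which it was stated.
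\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{spherical volume} of Besson, Courtois and Gallot \cite{BCG91} measures how small a manifold can become when it is mapped equivariantly to a Hilbert sphere. Let $M$ be a closed, connected, oriented, negatively curved $n$-manifold with fundamental group $\Gamma$. The regular representation $\lambda_\Gamma$ acts on the unit sphere $S^\infty\subset\ell^2(\Gamma)$, and $S^\infty/\Gamma$ is a classifying space. By \cite[Section 3.5]{Son22}, $\spherevol(M)$ is the infimum of the masses of compactly supported integral cycles in $S^\infty/\Gamma$ representing $[M]$.

This infimum is not attained. Song proved that it is the mass of a mass-minimizing cycle in the ultralimit $(S^\infty/\Gamma)_\omega$, which is the quotient of a non-separable sphere by the ultrapower of $\Gamma$ \cite[Theorem 1.1]{Son24}. He asked whether the ultralimit can be replaced by a smooth quotient $S^\infty/\rho(\Gamma)$. We show that it can, up to isolated cone points.

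For a quasi-invariant probability measure $\nu$ on $\partial\Gamma$, the \emph{boundary representation} on the real Hilbert space $L^2(\partial\Gamma,\nu)$ is
$$\rho_\nu(\gamma)f=\Big(\frac{d\gamma_*\nu}{d\nu}\Big)^{1/2}f\circ\gamma^{-1}.$$
Let $S_\nu$ be the unit sphere, and $F_\nu\subset S_\nu$ the set of vectors with nontrivial stabilizer.

\begin{theo}\label{main}
Let $M$ be as above, with $n\geq3$. There is a quasi-invariant probability measure $\nu$ on $\partial\Gamma$ with the following properties.
\begin{enumerate}
\item The representation $\rho_\nu$ is weakly equivalent to $\lambda_\Gamma$. Distinct points of $F_\nu$ are at distance at least $\pi/2$, and $(S_\nu\setminus F_\nu)/\Gamma$ is a smooth Hilbert manifold.
\item The space $S_\nu/\Gamma$ contains a mass-minimizing $n$-cycle $T$ which represents $[M]$ and has mass $\spherevol(M)$.
\item The preimage of $\spt T$ in $S_\nu\setminus F_\nu$ has finitely many connected components. If the sectional curvature lies in $[-a^2,-1]$, there are at most $a^n$ of them, and only one if $a^n<3$.
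\end{enumerate}
\end{theo}

Currents are those of Ambrosio and Kirchheim \cite{AK00}. A cycle $T$ is mass-minimizing if $\M(T)\leq\M(T+\partial R)$ for every integral current $R$. The support of $T$ need not be compact. Its homology class is defined by integrating a bounded closed form (Subsection \ref{forms}), which gives the usual class for compactly supported cycles in the smooth part. Theorem \ref{general} extends the result to torsion-free hyperbolic groups and to all homology classes of degree at least $3$, modulo torsion.

Song also conjectured that, for $M$ negatively curved, some representation weakly equivalent to $\lambda_\Gamma$ has a $\Gamma$-invariant indecomposable $n$-dimensional minimal surface in its unit sphere \cite[Conjecture 1.2]{Son24}. Here a minimal surface is a closed set which is locally the support of a mass-minimizing current without boundary. It is indecomposable if it is not the union of two smaller ones. The conjecture is known for locally symmetric manifolds, and so for $n=2$ \cite[Remark 4.10]{Son24}. Our second theorem settles the remaining cases.

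\begin{theo}\label{conj}
Let $\Gamma$ be an infinite finitely generated group and let $n\geq3$. The unit sphere of $\lambda_\Gamma^{\oplus\infty}$ contains a smooth, connected, properly embedded, $\Gamma$-invariant minimal $n$-submanifold $\Sigma$, with $\Sigma/\Gamma$ compact. It is an indecomposable minimal surface in the above sense. Hence Conjecture 1.2 of \cite{Son24} is true.
\end{theo}

The submanifolds of Theorem \ref{conj} are homologically trivial, so they do not describe the shape of $M$. The geometric aim behind the conjecture is addressed by Theorem \ref{main}, which falls short of it. We do not know whether $F_\nu$ can always be made empty, as it would be if $\nu$ had no atoms. We also do not prove that $\spt T$ is compact, or that its lift is indecomposable.

\subsection{Motivations and related works}

\textbf{The locally symmetric case.} If $M$ is locally symmetric, the square root of the Poisson kernel embeds $\tilde M$ in $L^2(\partial\tilde M)$ and realizes the spherical volume \cite{BCG95}. For surfaces, Caniato, Li and Song showed that these are the only equivariantly minimizing immersions \cite{CLS}. Theorem \ref{main} gives a substitute for the Poisson embedding when there is no symmetry. By geometrization, its new cases have $n\geq4$. They include the Gromov--Thurston manifolds \cite{GT87}, for which the pinching $a$ can be taken close to $1$.

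\medskip
\textbf{Song's theorem.} The proof in \cite{Son24} already passes through a separable spherical quotient with isolated singularities. The group acting there is a countable subgroup of the ultrapower of $\Gamma$, which depends on the minimizing sequence. The point of Theorem \ref{main} is that the group is $\Gamma$, that the representation is a boundary representation, and that the homology class survives the limit. We do not use the main theorem of \cite{Son24}, but our treatment of the thin part is modelled on its Margulis lemma, conical retractions and fillings along short loops.

\medskip
\textbf{Other antecedents.} Closed forms on Hilbert spheres built from bounded cocycles come from \cite{BCG91,BCG95}. The direct method in a weak$^*$ topology is due to Ambrosio and Schmidt \cite{AS13}; see also \cite{Wen14}. Our cocycles start from a bicombing in the spirit of Mineyev \cite{Min01} and Mineyev, Monod and Shalom \cite{MMS04}.

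\subsection{Strategy of proof}

\textbf{Weak$^*$ limits.} Squaring sends $S^\infty$ to the space $\PP$ of probability measures on $\Gamma\cup\partial\Gamma$. With the Hellinger metric, $\PP$ is the positive part of a Hilbert sphere. It is also weak$^*$ compact. We lift a minimizing sequence to $\PP$ and take a weak$^*$ limit, which is again $\Gamma$-invariant. Three things have to be checked.

\medskip
\textbf{The mass does not increase.} A measure can look nondegenerate from several distant points of $\Gamma$. One piece of a cycle may therefore contribute several pieces to the limit. Since $\Gamma$ is tree-like at large scale, any two of these views share essentially one tangent direction. For $n\geq3$ this forces their Jacobians to add up to at most $1$ (Proposition \ref{tree}). This inequality is the main new ingredient.

\medskip
\textbf{The class is not lost.} In degree $n\geq3$, every cohomology class has a bounded cocycle on $\Gamma\cup\partial\Gamma$ which tends to zero on degenerating tuples. The associated form passes to weak$^*$ limits.

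\medskip
\textbf{The limit is not too small.} Every cycle in $\PP/\Gamma$ can be moved back to $S^\infty/\Gamma$ with almost no increase of mass. This uses the amenability of the boundary action.

\subsection{Organization}

Section \ref{s2} sets up the Plateau problem in $\PP$. Section \ref{s3} constructs the cocycles and proves the tree inequality. Section \ref{s4} proves the approximation theorem, and Section \ref{s5} proves Theorem \ref{main}. Section \ref{s6} is independent of these and proves Theorem \ref{conj}. The Appendix states the results we quote, including the facts (H1)--(H5) on hyperbolic groups.

\section{The Plateau problem for measures}\label{s2}

\subsection{Setup}

In Sections \ref{s2}--\ref{s5}, $\Gamma$ is a non-elementary torsion-free hyperbolic group, $G$ is a subgroup, and $n\geq3$. The letter $c$ denotes positive constants which may change from line to line. We fix a Lipschitz function $\zeta:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

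For $h\in H_n(\Gamma;\Z)$, let $\mathscr C(h)$ be the set of compactly supported integral cycles in $S^\infty/\Gamma$ representing $h$. Let $\spherevol(h)$ be the infimum of their masses.

Put $K=\Gamma\cup\partial\Gamma$, and let $K^{(m)}$ be the space of $m$-tuples of distinct points. Let $\PP=\Prob(K)$, with the complete $\Gamma$-invariant metric
$$\dist(\mu,\mu')=\|f-f'\|_{L^2(\nu)},\qquad \mu=f^2\nu,\quad\mu'=f'^2\nu,\quad f,f'\geq0.$$
This does not depend on $\nu$. A separable subset of $\PP$ is dominated by one quasi-invariant $\nu$. We then view it in the unit sphere of $L^2(K,\nu)$ and identify $\mu$ with $f$. A tangent vector $v$ gives the signed measure $\dot\mu=2fv\,\nu$. The chordal and spherical metrics give the same currents and masses.

The map $f\mapsto f^2\nu$ is $1$-Lipschitz on the whole sphere. Push-forward by a Borel map $K\to K$ is $1$-Lipschitz on $\PP$. The \emph{straight homotopy} between $f,f'\in\PP$ is the normalization of $(1-s)f+sf'$. It is Lipschitz in $(s,f,f')$ with a universal constant.

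By (H1), there is a symmetric function in $C_c(K^{(3)})$, nonnegative, whose translates sum to $1$. Averaging these translates with positive weights, we get a continuous symmetric $\kappa:K^3\to[0,1]$, positive exactly on $K^{(3)}$, with $\sum_\gamma\kappa\circ\gamma=1$ there. Set
$$\kappa(\mu)=\int\kappa\,d\mu^3,\qquad\tau(\mu)=\mu^3(K^{(3)}),\qquad \w(\mu)=\inf_{\xi,\xi'}\mu\big(K\setminus\{\xi,\xi'\}\big)^{1/2}.$$
The function $\kappa$ is weak$^*$ continuous, $\w$ is $1$-Lipschitz, and
\begin{equation}\label{kappa}
\w(\mu)^4\leq\tau(\mu)=\sum_\gamma\kappa(\gamma\mu)\leq1,\qquad\sum_\gamma|\kappa(\gamma\mu)-\kappa(\gamma\mu')|\leq6\dist(\mu,\mu').
\end{equation}
Let $\PP^*=\{\kappa>0\}=\{\w>0\}$. This weak$^*$ open set consists of the measures not supported on two points.

\subsection{The quotient}

Write $\disp_G(\mu)=\inf_{g\in G\setminus\{1\}}\dist(g\mu,\mu)$.

\begin{lemme}\label{quot}
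\begin{enumerate}
\item Every orbit is uniformly discrete, so $\PP/G$ is complete. We have $\disp_G\geq\kappa^2/12$. If $\disp_G(\mu)=0$, then $\mu$ is supported on the fixed points of a nontrivial element of $G$.
\item There is $\epsilon_0>0$ such that, for every $\mu$, the elements moving $\mu$ by less than $\epsilon_0$ lie in a cyclic subgroup.
\item Let $A\subset\{\disp_G>0\}/G$ be compact, with preimage $\tilde A$. There is a Lipschitz partition of unity $\varphi_g=\varphi\circ g^{-1}$, $g\in G$, on $\tilde A$ such that $\spt\varphi$ meets finitely many of its translates.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) Let $z\neq1$. By (\ref{kappa}), $\sum_{j\geq0}(\kappa(\mu)-6j\dist(z\mu,\mu))_+\leq1$, which gives the lower bound. If $\kappa(\mu)=0$, then $\mu$ consists of at most two atoms. Its translates have atoms of the same masses, so distinct translates are uniformly separated. If $z\mu=\mu$, then $z^2$ fixes each atom.

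(2) If $x,y$ do not commute, then $x'=x^k$ and $y'=y^{-1}x^ky$ generate a free group by (H3). By (H4), the representation on $L^2(K,\nu)$ is weakly contained in $\lambda_\Gamma$. Kesten's computation \cite{Kes59} then shows that $x'+x'^{-1}+y'+y'^{-1}$ acts with norm at most $2\sqrt3<4$. So $x$ and $y$ cannot both move a unit vector by less than a constant depending on $k$. Pairwise commuting elements lie in a cyclic subgroup.

(3) Cover $A$ by finitely many balls of radius less than $\frac18\min_A\disp_G$. Lift each ball once, together with a subordinate Lipschitz partition of unity, and let $\varphi$ be the sum of the lifted functions.
\end{proof}

\subsection{The weak$^*$ topology}

Let $\mathcal A$ be the algebra of weak$^*$ continuous Lipschitz functions on $\PP$. For a finite partition of unity $\chi=(\chi_a)$ on $K$ by positive continuous functions, set $P_\chi(\mu)=(\mu(\chi_a)^{1/2})_a$. This map is smooth and $1$-Lipschitz, its components lie in $\mathcal A$, and
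\begin{equation}\label{dP}
dP_\chi(v)=\Big(\mu(\chi_a)^{-1/2}\int\chi_afv\,d\nu\Big)_a.
\end{equation}

\begin{lemme}\label{fine}
There is a sequence $P_m=P_{\chi^m}$ such that $|P_m\mu-P_m\mu'|\to\dist(\mu,\mu')$, and such that $|dP_m(v)|\to|v|$ whenever $v$ vanishes on $\{f=0\}$.
\end{lemme}

\begin{proof}
Choose $\chi^m$ and points $\xi^m_a$ so that $\sum_a\chi^m_a|s-s(\xi^m_a)|\to0$ uniformly, for every $s\in C(K)$. For $s>0$ we have
$$2\int ff'd\nu\leq2\sum_a\sqrt{\mu(\chi_a)\mu'(\chi_a)}\leq\sum_a\Big(s(\xi_a)\mu(\chi_a)+\frac{\mu'(\chi_a)}{s(\xi_a)}\Big)\longrightarrow\mu(s)+\mu'(1/s).$$
The infimum of the right side over $s$ is the left side. This proves the first claim. For $v=sf$,
$$|v|^2-|dP_m(v)|^2=\sum_a\min_{t\in\R}\int\chi_a(s-t)^2d\mu.$$
This tends to zero for continuous $s$, and then by density for all $s\in L^2(\mu)$.
\end{proof}

In particular, $\dist$ is weak$^*$ lower semicontinuous. Also, on a separable set, an $L$-Lipschitz function $\pi$ is an iterated pointwise limit of $L$-Lipschitz functions in $\mathcal A$, namely $\min_{j\leq J}(\pi(\mu_j)+L|P_m(\cdot)-P_m\mu_j|)$ with $(\mu_j)$ dense. So a current in $\PP$ is determined by its values on $\mathcal A^{n+1}$. The next lemma is a version of the compactness theorems of \cite{AS13,Wen14}.

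\begin{lemme}\label{weak}
Let $S_i$ be integral $n$-currents in $\PP$ with $\M(S_i)+\M(\partial S_i)$ bounded. Then a subsequence converges on $\mathcal A^{n+1}$ to an integral current.
\end{lemme}

\begin{proof}
By Wenger's theorem, along a subsequence there are isometric embeddings $j_i$ of $\spt S_i$ in a complete space $E$ such that $j_{i\sharp}S_i$ converges in flat distance to an integral current $S'$. Every $z\in\spt S'$ is a limit of points $j_i(\mu_i)$. By a diagonal argument over a countable dense set of $z$, we may assume that $\mu_i$ always converges weak$^*$ to a point $\iota(z)$. The map $\iota$ is $1$-Lipschitz by lower semicontinuity.

For $\pi\in\mathcal A$, extend $\pi\circ j_i^{-1}$ to $E$ with the same supremum and Lipschitz constant. These extensions converge to $\pi\circ\iota$ pointwise on $\spt S'$. Flat convergence and the continuity axiom for $S'$ now give $S_i\to\iota_\sharp S'$ on $\mathcal A^{n+1}$.
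\end{proof}

\subsection{Lifts and local cycles}

A separable subset of $\{\w=0\}$ lies in countably many arcs. Hence an integer rectifiable $n$-current $T$ in $\PP/G$ gives it no mass. So $T$ has a $G$-invariant lift $\tilde T$, which is an oriented rectifiable subset of $\PP^*$ with integer multiplicity. By (\ref{kappa}),
\begin{equation}\label{loc}
\|\tilde T\|(\{\kappa>s\})\leq\M(T)/s.
\end{equation}

Let $S$ be an oriented $n$-rectifiable subset of $\PP^*$ with integer multiplicity, of finite mass on each $\{\kappa>s\}$. We call $S$ a \emph{local cycle} if $\int_S dg\wedge d\pi_2\wedge\dots\wedge d\pi_n=0$ for all Lipschitz functions $g,\pi_j$ such that $g$ vanishes outside a weak$^*$ compact subset of $\PP^*$.

\begin{lemme}\label{descent}
A $G$-invariant local cycle $S$ with finite mass modulo $G$ is the lift of an integral cycle in $\PP/G$.
\end{lemme}

\begin{proof}
Let $T$ be the rectifiable current with lift $S$. We must show that $\partial T=0$. Let $g,\pi_2,\dots,\pi_n$ be Lipschitz on $\PP/G$, and write $d\pi=d\pi_2\wedge\dots\wedge d\pi_n$.

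Suppose first that $g$ vanishes on $\{\w\leq\epsilon\}$ for some $\epsilon>0$. By (\ref{kappa}), $g/\tau$ is Lipschitz and
$$\int_Tdg\wedge d\pi=\sum_{\gamma G\in\Gamma/G}\int_Sd\big((\kappa\circ\gamma)\,g/\tau\big)\wedge d\pi,$$
with absolute convergence. Each term vanishes if $\kappa$ is replaced by $(\kappa-s)_+$. Letting $s\to0$, we get $\int_Tdg\wedge d\pi=0$.

For the general case, let $t_\epsilon(f)$ be obtained by deleting the nonatomic part of $\mu$ and replacing each atomic coordinate $\mu(\{\xi\})^{1/2}$ by $(\mu(\{\xi\})^{1/2}-\epsilon)_+$. The map $t_\epsilon$ is $1$-Lipschitz, and $|f-t_\epsilon f|\leq3\epsilon$ on $\{\w\leq2\epsilon\}$. Let $r_\epsilon(f)$ be the normalization of
$$\zeta(\w/\epsilon)f+(1-\zeta(\w/\epsilon))t_\epsilon(f).$$
These maps are equivariant and uniformly Lipschitz, and they converge to the identity. Moreover, $r_\epsilon$ sends $\{\w\leq\epsilon\}$ into $\{\w=0\}$.

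Split $g\circ r_\epsilon$ using the cutoff $\zeta(2\w/\epsilon)$. The part vanishing on $\{\w\leq\epsilon/2\}$ contributes zero to $\int_T r_\epsilon^*(dg\wedge d\pi)$ by the first case. The other part lives on $\{\w\leq\epsilon\}$. There the tangential differential of $r_\epsilon$ has rank at most $1$ almost everywhere, so $r_\epsilon^*d\pi=0$ because $n-1\geq2$. Let $\epsilon\to0$ and use the continuity axiom.
\end{proof}

\section{Hyperbolic groups and degenerating measures}\label{s3}

\subsection{Cocycles vanishing at infinity}

\begin{lemme}\label{cocycle}
Every class in $H^n(\Gamma;\R)$ is represented by the restriction to $\Gamma^{n+1}$ of a bounded, invariant, alternating cocycle $b:K^{n+1}\to\R$ which is continuous on $K^{(n+1)}$ and tends to zero at infinity in $K^{(n+1)}/\Gamma$.
\end{lemme}

\begin{proof}
We construct equivariant alternating maps $\sigma_k$ with values in $\ell^1(\Gamma^{k+1})$ such that $\partial\sigma_k=\D\sigma_{k-1}$. Here $\partial$ is the simplicial boundary and $\D$ is the simplicial coboundary in the arguments. Recall that $\partial(m\otimes Z)=Z$ when $m\in\Prob(\Gamma)$ and $Z$ is a cycle of the augmented complex. Put $\sigma_0(x)=x$ for $x\in\Gamma$.

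\smallskip
\emph{Degree one.} Use the metric of (H2). Let $\beta\geq0$ be a smooth, even, compactly supported function equal to $1$ on $[-R_0,R_0]$. For $x,y\in\Gamma$ and $0\leq t\leq d=|x-y|$, let $m_t\in\Prob(\Gamma)$ be proportional to
$$p\longmapsto\beta\big((x|y)_p\big)\,\beta\big((p|y)_x-t\big).$$
This function has total mass at least $1$ and support of bounded diameter. Set
$$\sigma_1(x,y)=x\otimes m_0+\int_0^dm_t\otimes\dot m_t\,dt-y\otimes m_d.$$
This is antisymmetric in $(x,y)$ and has boundary $y-x$. Its coefficients are bounded. The coefficient at $(p,q)$ vanishes unless $(x|y)_p$ and $|p-q|$ are at most a constant $R_1$. We claim that
\begin{equation}\label{expo}
|\sigma_1(x,y)(p,q)-\sigma_1(x,z)(p,q)|\leq c\,e^{-(y|z)_p}.
\end{equation}
We may assume that $(y|z)_p$ is large, so that $y,z$ are far from $p$. Shift $t$ by $(p|y)_x=|x-p|-(x|y)_p$, and use the identities
$$(x|y)_r=(x|y)_p+|p-r|-(r|x)_p-(r|y)_p,\qquad(r|y)_x-(p|y)_x=(r|y)_p-(r|x)_p.$$
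They show that the coefficient depends on $y$ only through $e^{-(x|y)_p}$ and the numbers $(r|y)_p$, for $r$ in a ball of fixed radius about $p$. The dependence is uniformly Lipschitz. By (H2), replacing $y$ by $z$ changes these numbers by $O(e^{-(y|z)_p})$. This proves (\ref{expo}). In particular, each coefficient of $\sigma_1$ extends continuously to $K^2$.

Let $(x,y,z)$ range over a compact subset of $K^{(3)}$, and let $|p|=|p-1|$ be large. If $\D\sigma_1(x,y,z)$ has a nonzero coefficient at $(p,q)$, then $p$ is near the geodesic from $1$ to one of the three points, say $x$. Thus $(y|z)_p\geq|p|-c$. The term $\sigma_1(y,z)$ vanishes at $(p,q)$, and the other two terms cancel up to $ce^{-|p|}$. Boundedly many such $(p,q)$ have $|p|$ in a given unit interval. Hence $\D\sigma_1$ extends to a continuous map $K^{(3)}\to\ell^1(\Gamma^2)$. By continuity, its values are cycles and its coboundary vanishes.

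\smallskip
\emph{Higher degrees.} For $k\geq2$ and $\xi\in K^{(k+1)}$, let $m_\xi\in\Prob(\Gamma)$ be the average, over the subtriples $\xi'$ of $\xi$, of $\gamma\mapsto\kappa(\gamma^{-1}\xi')$. It is $\ell^1$-continuous in $\xi$. Define
$$\sigma_k(\xi)=m_\xi\otimes\D\sigma_{k-1}(\xi),$$
and extend $\sigma_k$ by zero to the remaining tuples. The maps $\sigma_k$ are continuous on $K^{(k+1)}$. They are bounded, by cocompactness for $k=2$ and then by induction.

We claim that $\|\sigma_k\|_1\to0$ at infinity in $K^{(k+1)}/\Gamma$ when $k\geq3$. Take a sequence of tuples going to infinity. After passing to a subsequence, each face either goes to infinity or converges in $K^{(k)}$ after translation. The first case does not occur for $k=3$, and contributes $o(1)$ by induction for $k>3$.

Suppose the face omitting $\xi_j$ converges after translation. Then the translates of $\xi_j$ must approach those of exactly one other vertex $\xi_i$. So the face omitting $\xi_i$ converges under the same translations. By properness, this pairs off the convergent faces. By continuity and alternation, the two members of a pair cancel in the limit in $\D\sigma_{k-1}$. The claim follows.

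\smallskip
\emph{Conclusion.} By (H5), the given class has a bounded invariant cocycle $b_0$. Put $b=\langle b_0,\sigma_n\rangle$. Then $\D b=\langle b_0,\partial\sigma_{n+1}\rangle=0$. On tuples in $\Gamma$, $\sigma$ is an equivariant chain map from the free bar resolution to the acyclic $\ell^1$ complex, equal to the inclusion in degree zero. It is therefore equivariantly homotopic to the inclusion. So $b$ and $b_0$ are cohomologous.
\end{proof}

\subsection{The class of a cycle}\label{forms}

For a bounded Borel function $\phi$ on $K^{n+1}$, define the $n$-form
$$\Omega_\phi(v_1,\dots,v_n)=\sum_{\varsigma\in\mathfrak S_n}\sgn(\varsigma)\int\phi\;d\mu\,d\dot\mu_{\varsigma(1)}\cdots d\dot\mu_{\varsigma(n)}.$$
It is polynomial on each $L^2(K,\nu)$. By Cauchy--Schwarz, its comass at $\mu$ satisfies
\begin{equation}\label{comass}
|\Omega_\phi|\leq2^nn!\,\|\phi\|_{L^2(\mu^{n+1})}.
\end{equation}
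Applying Lemma \ref{cocycle} to a basis of $H^n(\Gamma;\R)$, we obtain a cocycle $b$ with values in $H_n(\Gamma;\R)$ which sends each bar cycle to its class. For a rectifiable $n$-current $T$ in $\PP/G$, put
$$[T]=\int_T\Omega_b\in H_n(\Gamma;\R).$$
Then $|[T]|\leq c\,\M(T)$. The class of a current in $S^\infty/\Gamma$ or $S_\nu/\Gamma$ is defined by first pushing it to $\PP/\Gamma$.

Let $\Delta_L\subset\Prob(\Gamma)$ be the set of measures with support of diameter at most $L$. This is the Rips complex, with spherical simplices. We also regard it as a subset of $S^\infty$.

\begin{lemme}\label{stokes}
\begin{enumerate}
\item We have $[\partial R]=0$ for every integral $(n+1)$-current $R$ in $\PP/G$.
\item A compactly supported cycle $C$ in $\Delta_L/G$ determines a class $h\in H_n(G;\Z)$, and $[C]$ is the image of $h$. If $G=\Gamma$, then $C\in\mathscr C(h)$, and all elements of $\mathscr C(h)$ have class $[C]$.
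\end{enumerate}
\end{lemme}

\begin{proof}
(1) On vectors tangent to the sphere,
$$d\Omega_b(v_0,\dots,v_n)=(n+1)!\int b\,d\dot\mu_0\cdots d\dot\mu_n.$$
The cocycle identity writes $b$ as a sum of functions which each omit one variable. Since $\dot\mu_j(K)=0$, we get $d\Omega_b=0$.

By Lemma \ref{trunc}, we may assume that $R$ has compact support. The form $\zeta(\w/\epsilon)\Omega_b$ is supported where the action is free, so Stokes' formula applies to it. As $b$ vanishes off $K^{(n+1)}$, (\ref{comass}) gives $|\Omega_b|\leq c\,\w^{n-1}$. Hence
$$\Big|\int_{\partial R}\zeta(\w/\epsilon)\Omega_b\Big|\leq c\,\epsilon^{n-2}\M(R)\longrightarrow0.$$

(2) By the deformation theorem \cite{FF60}, $C$ is homologous to a simplicial cycle through a compactly supported current. On the simplex $\mu=\sum t_j\delta_{x_j}$ we have $\Omega_b=n!\,b(x_0,\dots,x_n)\,dt_1\cdots dt_n$, with integral $b(x_0,\dots,x_n)$. Now apply (1).
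\end{proof}

By the straight homotopy and (1), equivariant Lipschitz maps into $\PP$ preserve the class of a cycle. The next lemma will make the class continuous under weak$^*$ limits.

\begin{lemme}\label{tail}
For each $\epsilon>0$ there are $s>0$ and a continuous compactly supported $\phi:K^{(n+1)}\to H_n(\Gamma;\R)$ such that every integer rectifiable $n$-current $T$ in $\PP/\Gamma$ satisfies
$$\Big|[T]-\int_{\tilde T}\zeta(\kappa/s)\,\Omega_\phi\Big|\leq c\,\epsilon\,\M(T).$$
The constant $c$ depends only on $n$ and $b$.
\end{lemme}

\begin{proof}
Choose a nonnegative $\psi\in C_c(K^{(n+1)})$ with $\sum_\gamma\psi\circ\gamma\leq1$, and with equality where $|b|\geq\epsilon$. Put $\phi=\psi b$.

Cover $\spt\psi$ by finitely many products $A_0\times\dots\times A_n$ of pairwise disjoint compact sets. Since $n+1\geq4$, the product $\prod\mu(A_j)$ is at most the power $4/3$ of the product of its three largest factors. On a product of three of the $A_j$, the function $\kappa$ is bounded below. Therefore $\int\psi\,d\mu^{n+1}\leq c_\psi\kappa(\mu)^{4/3}$.

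The difference to be estimated is the integral over $T$ of the form which at $\mu$ equals $\Omega_{\phi'}$, where
$$\phi'=b-\sum_\gamma\zeta(\kappa(\gamma\mu)/s)\,\phi\circ\gamma.$$
By (\ref{kappa}),
$$\|\phi'\|_{L^2(\mu^{n+1})}\leq\epsilon+\|b\|_\infty\Big(c_\psi\sum_{\kappa(\gamma\mu)<2s}\kappa(\gamma\mu)^{4/3}\Big)^{1/2}\leq\epsilon+\|b\|_\infty c_\psi^{1/2}(2s)^{1/6}.$$
Take $s$ small and apply (\ref{comass}).
\end{proof}

\subsection{The tree inequality}

We use the same symbol for a linear map and for its action on $n$-vectors.

\begin{prop}\label{tree}
Fix $P=P_\chi$, an integer $k$ and $\epsilon>0$. There is $R$ with the following property. Let $\gamma_1,\dots,\gamma_l\in\Gamma$, with $l\leq k$, be such that the points $p_j=\gamma_j^{-1}$ are pairwise at distance at least $R$. Then every simple $n$-vector $e$ tangent to the sphere at a point $f\in\PP$ satisfies
$$\sum_{j=1}^l|d(P\circ\gamma_j)\,e|\leq(1+\epsilon)|e|.$$
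\end{prop}

\begin{proof}
We argue by induction on $l$, the case $l=1$ being clear. Let $|e|=1$. Errors $o(1)$ tend to zero as $R\to\infty$, uniformly in $f$, $e$ and the $\gamma_j$.

Number the points so that $p_l$ is farthest from $p_1$. Put
$$A=\{\xi\in K:(p_1|\xi)_{p_l}\leq R/4\},\qquad B=K\setminus A.$$
Any two points of $B$ have Gromov product at least $R/4-\log2$ at $p_l$. So $\chi\circ\gamma_l$ has oscillation $o(1)$ on $B$.

For $i<l$, the choice of $p_l$ gives $(p_1|p_i)_{p_l}\geq R/2$. For $\xi\in A$, hyperbolicity then gives $(p_i|\xi)_{p_l}\leq R/4+\log2$. Hence $(p_l|\xi)_{p_i}\geq3R/4-\log2$. So $\chi\circ\gamma_i$ has oscillation $o(1)$ on $A$.

Let $H_A$ and $H_B$ be the spaces of tangent vectors supported in $A$ and in $B$. We have an orthogonal decomposition
$$f^\perp=H_A\oplus H_B\oplus E,\qquad\dim E\leq1,$$
where $E$ is the part of $f^\perp$ in the span of $1_Af$ and $1_Bf$. Let $Q_A$ and $Q_B$ be the orthogonal projections onto $H_A\oplus E$ and $H_B\oplus E$.

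Formula (\ref{dP}) shows that $d(P\circ\gamma_l)$ has norm $o(1)$ on $H_B$. Likewise, $d(P\circ\gamma_i)$ has norm $o(1)$ on $H_A$ for $i<l$. Applying the induction hypothesis to the simple $n$-vector $Q_Be$, we obtain
$$\sum_{j=1}^l|d(P\circ\gamma_j)\,e|\leq|Q_Ae|+|Q_Be|+o(1).$$
Since $n\geq3$, the plane of $e$ has an orthonormal basis whose first two vectors $v_1,v_2$ are orthogonal to $E$. For these, $|Q_Av_j|^2+|Q_Bv_j|^2=1$. Thus
$$|Q_Ae|+|Q_Be|\leq|Q_Av_1||Q_Av_2|+|Q_Bv_1||Q_Bv_2|\leq1.\qedhere$$
\end{proof}

The last inequality fails for $n=2$, where the sum can be $\sqrt2$.

\section{Approximation by compact cycles}\label{s4}

\subsection{Preparations}

Each maximal cyclic subgroup of $\Gamma$ has two fixed points, and by (H1) no element exchanges them. We can therefore discard one point of each pair in a $\Gamma$-invariant way. Let $K_0\subset\partial\Gamma$ be the complement of the discarded points, and let $\PP_0=\Prob(K_0)$.

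Fix $\xi_0\in K_0$. Define $q:K\to K_0$ to send $\gamma\in\Gamma$ to $\gamma\xi_0$, each discarded point to its partner, and each point of $K_0$ to itself. It induces an equivariant $1$-Lipschitz map $q:\PP\to\PP_0$. By Lemma \ref{quot}, the zeros of $\disp_G$ in $\PP_0$ form a set $\mathcal V$ of Dirac masses. These are pairwise at distance $\sqrt2$.

\begin{lemme}\label{density}
Let $T$ be a cycle in $\PP_0/G$ such that $\M(T)\leq\M(T')+\frac12\M(T-T')$ for every cycle $T'$ in $\PP_0/G$ of the same class. If $x\in\spt T$ and $r\leq\frac14\min(\disp_G(x),1)$, then
$$\|T\|(B(x,r))\geq c_nr^n.$$
Hence $\spt T\cap\{\disp_G\geq\delta\}$ is compact for every $\delta>0$. Moreover, $\spt T\cap\{\disp_G>0\}$ is locally connected.
\end{lemme}

\begin{proof}
This is the argument of \cite[Theorem 10.6]{AK00}. The ball is uniformly bi-Lipschitz to a convex subset of a Hilbert space. Let $m(t)=\|T\|(B(x,t))$. For almost every $t<r$, the slice bounds a current $S$ in the ball with $\M(S)\leq c\,m'(t)^{n/(n-1)}$. Replacing $T\llcorner B(x,t)$ by $S$ changes $T$ by a boundary, so $m(t)\leq3\M(S)$. Integration gives the lower bound, and compactness follows from the finiteness of the mass.

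The same comparison applies to $T\llcorner W$ when $W$ is open and closed in $\spt T\cap B(x,r)$, since this current has no boundary in the ball. So if $W$ meets $B(x,r/2)$, it has mass at least $c_n(r/2)^n$. Only finitely many quasicomponents of $\spt T\cap B(x,r)$ therefore meet $B(x,r/2)$. It follows that the quasicomponents of every open subset of $\spt T\cap\{\disp_G>0\}$ are open, and hence connected.
\end{proof}

\subsection{The approximation theorem}

\begin{prop}\label{approx}
Let $T$ be an integral $n$-cycle in $\PP/G$ and let $\eta>0$. For some $L$, there is a compactly supported cycle $C$ in $\Delta_L/G$ with
$$[C]=[T],\qquad\M(C)\leq\M(T)+\eta.$$
In particular, $[T]$ lies in the image of $H_n(G;\Z)$.
\end{prop}

\begin{proof}
The image of $H_n(G;\Z)$ in $H_n(\Gamma;\R)$ is discrete. By Lemma \ref{stokes}, it is enough to obtain $|[C]-[T]|\leq c\eta$ and $\M(C)\leq\M(T)+c\eta$ for all small $\eta$. Put $\delta=\epsilon_0/4$, with $\epsilon_0<1$ as in Lemma \ref{quot}.

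\smallskip
\emph{Step 1: pulling tight.} Replace $T$ by $q_\sharp T$. The cycles of class $[T]$ in $\PP_0/G$ form a complete space for the mass norm. By Ekeland's principle, we may assume, without increasing the mass, that $T$ satisfies the hypothesis of Lemma \ref{density}. Then $A_0=\spt T\cap\{\disp_G\geq\delta\}$ is compact.

\smallskip
\emph{Step 2: leaving the cone points.} Let $r=\dist(\cdot,\mathcal V)$. Choose $t<\delta/4$ with $\|T\|(\{r<2t\})\leq\eta$, and a slice of mass at most $\eta/t$ at a level between $t$ and $2t$. Remove the part of $T$ below this level. Attach the trace of the slice under the straight homotopy towards the nearest point of $\mathcal V$, stopped at time $1-s$.

The attached piece has mass at most $c\eta$, and the new boundary has mass at most $cs^{n-1}\eta/t$. For small $s$ we get a current $T_1$, supported away from $\mathcal V$, with
$$\M(T_1-T)+\M(\partial T_1)\leq c\eta.$$
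Both $T_1-T$ and $\partial T_1$ are supported in $\{\disp_G\leq\delta\}$.

By Lemma \ref{trunc}, we can restrict $T_1$ to a compact set containing $A_0$. The result $T_2$ has the same properties, and it has compact support in $\{\disp_G>0\}$.

\smallskip
\emph{Step 3: closing up.} If $\disp_G(\mu)\leq\delta$, let $Z(\mu)$ be the maximal cyclic subgroup of $G$ containing all elements that move $\mu$ by less than $\epsilon_0$. The map $\mu\mapsto Z(\mu)$ is equivariant and locally constant, and each $Z(\mu)$ is its own normalizer in $G$. So $\spt\partial T_2$ is a finite disjoint union of compact sets $W/Z$. Here $Z=\langle z\rangle$, and $W$ is the part of the preimage where $Z(\mu)=Z$.

Apply Lemma \ref{quot}(3) to the action of $Z$ on $W$, and put $\theta=\sum_kk\varphi_{z^k}$. This function is locally Lipschitz with a uniform constant, and $\theta(z\mu)=\theta(\mu)+1$. Let $u_N(t)\in S^\infty$ be the normalization of
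$$\sum_k(N-|k-t|)_+\,\delta_{z^k}.$$
This curve satisfies $u_N(t+1)=zu_N(t)$ and has speed at most $c/N$. For large $N$, the equivariant map $u_N\circ\theta$ is locally $1$-Lipschitz.

The straight homotopy from the inclusion to $u_N\circ\theta$ sweeps $\partial T_2$ through a current of mass at most $c\,\M(\partial T_2)$. It ends at the zero current, because $n-1\geq2$. It stays in $\{\disp_G>0\}$, because at positive times its measures charge $\Gamma$. Adding this current to $T_2$ gives a cycle $T_3$ with compact support $A\subset\{\disp_G>0\}/G$, and with $\M(T_3-T)\leq c\eta$.

\smallskip
\emph{Step 4: returning to the regular representation.} Take $\varphi_g$ on $\tilde A$ as in Lemma \ref{quot}(3). Let $F$ be the finite set of $g$ for which $\spt\varphi_g$ meets $\spt\varphi$. View $\tilde A$ in $H=L^2(K,\nu)$, with its representation $\rho$, and put $\rho'=\rho\otimes\lambda_\Gamma$.

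Given $\epsilon>0$, (H4) provides a finite set $E\subset\Gamma$ and an isometry $V:H\to H\otimes\ell^2(E)$ such that the maps $V_g=\rho'(g)V\rho(g)^{-1}$ satisfy $\|V_g-V\|\leq\epsilon$ for $g\in F$. The map
$$\Psi(f)=\sum_{g\in G}\varphi_g(f)V_gf$$
is $G$-equivariant. On the open set where $\varphi_{g_0}>0$,
$$\Psi(f)=V_{g_0}f+\sum_{g\in g_0F}\varphi_g(f)(V_g-V_{g_0})f.$$
The last sum has norm at most $\epsilon$ and local Lipschitz constant at most $\epsilon(1+|F|\operatorname{Lip}\varphi)$.

Normalize $\Psi(f)$, and take the $H$-norm of each of its coordinates in $\ell^2(\Gamma;H)$. For small $\epsilon$, this gives an equivariant, locally $(1+\eta)$-Lipschitz map from $\tilde A$ to $\Delta_L$, where $L$ is the diameter of $FE$. The image $C$ of $T_3$ has class $[T_3]$ and mass at most $(1+\eta)^n\M(T_3)$.
\end{proof}

\section{The Plateau problem in boundary representations}\label{s5}

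For $h\in H_n(\Gamma;\Z)$, put
$$V(h)=\min\{\spherevol(h'):\ h'-h\text{ is a torsion class}\}.$$
This equals $\spherevol(h)$ when $H_n(\Gamma;\Z)$ is torsion-free. That is the case, for instance, for the fundamental class of a closed oriented aspherical manifold. By Proposition \ref{approx} and Lemma \ref{stokes}, every cycle $T$ in $\PP/\Gamma$ satisfies
\begin{equation}\label{lower}
[T]=h\text{ in }H_n(\Gamma;\R)\quad\Longrightarrow\quad\M(T)\geq V(h).
\end{equation}

\subsection{Existence of a minimizer}

\begin{prop}\label{exist}
There is an integral cycle $T$ in $\PP/\Gamma$ with $[T]=h$ and $\M(T)\leq V(h)$.
\end{prop}

\begin{proof}
Pushing a minimizing sequence from $S^\infty/\Gamma$, we get compactly supported cycles $C_i$ in $\Prob(\Gamma)/\Gamma$ with $[C_i]=h$ and $\limsup\M(C_i)\leq V(h)$.

\smallskip
\emph{The limit.} The lift $\tilde C_i$ is locally an integral cycle. Its support meets each $\{\kappa\geq s\}$ in a compact set, because $\kappa(\gamma\mu)\to0$ as $\gamma\to\infty$, uniformly on compact sets. By (\ref{loc}) and slicing, for each $k$ there are levels $s_{k,i}\in(1/2k,1/k)$ such that the currents $\tilde C_i\llcorner\{\kappa>s_{k,i}\}$ are integral, with mass and boundary mass bounded in $i$.

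Apply Lemma \ref{weak} for every $k$ along a diagonal subsequence. The limits, restricted to $\{\kappa>1/k\}$, are compatible, since currents are determined by their values on $\mathcal A^{n+1}$. They define an oriented rectifiable set $S$ in $\PP^*$, with integer multiplicity, such that
\begin{equation}\label{conv}
\int_{\tilde C_i}g\,d\pi_1\wedge\dots\wedge d\pi_n\longrightarrow\int_Sg\,d\pi_1\wedge\dots\wedge d\pi_n
\end{equation}
whenever $g,\pi_j\in\mathcal A$ and $g$ has weak$^*$ compact support in $\PP^*$. This class of test forms is $\Gamma$-invariant, so $S$ is $\Gamma$-invariant. The identity defining a local cycle passes to the limit for functions in $\mathcal A$. It extends to all Lipschitz functions by the approximation following Lemma \ref{fine}, after multiplying by a cutoff function of $\kappa$. So $S$ is a local cycle.

\smallskip
\emph{The mass.} Let $B$ be a metrically compact subset of $\PP^*$, disjoint from its nontrivial translates. By inner regularity, the mass of $S$ modulo $\Gamma$ is the supremum of $\|S\|(B)$ over such sets. Choose $s>0$ with $B\subset\{\kappa>s\}$, and let $\epsilon>0$.

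At almost every point $f$, the tangent vectors of $S$ vanish on $\{f=0\}$, since $S$ lies in the positive cone. Lemma \ref{fine} thus gives $P=P_\chi$ with
$$\|S\|(B)\leq\int_B|dP\,\vec S|\,d\|S\|+\epsilon.$$
Let $R$ be given by Proposition \ref{tree} for $P$, $\epsilon$ and $k\geq1/s$. The translates of $B$ are disjoint and weak$^*$ compact. So $B$ has a weak$^*$ open neighborhood $U\subset\{\kappa>s\}$ with $\gamma U\cap U=\varnothing$ whenever $0<|\gamma|\leq R$.

For any $\mu$, at most $k$ elements $\gamma$ satisfy $\gamma\mu\in U$, by (\ref{kappa}). Their inverses are $R$-separated. Proposition \ref{tree} gives
$$\int_U|dP\,\vec C_i|\,d\|\tilde C_i\|=\int\sum_{\gamma\mu\in U}|d(P\circ\gamma)\,\vec C_i|\,d\|C_i\|\leq(1+\epsilon)\M(C_i).$$
The integral $\int_U|dP\,\vec S|\,d\|S\|$ is the supremum of $\int_S\sum_Ig_I\,dP_I$. Here $dP_I$ runs over the $n$-fold wedge products of differentials of components of $P$, and the $g_I\in\mathcal A$ have weak$^*$ compact support in $U$, with $\sum g_I^2\leq1$. Indeed, $\mathcal A$ contains the Lipschitz functions for the Wasserstein metric, and the two topologies have the same Borel sets on a metrically $\sigma$-compact set. By (\ref{conv}), we conclude that
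$$\|S\|(B)\leq(1+\epsilon)V(h)+\epsilon.$$
By Lemma \ref{descent}, $S$ is the lift of an integral cycle $T$ with $\M(T)\leq V(h)$.

\smallskip
\emph{The class.} Let $\phi$ and $s$ be as in Lemma \ref{tail}. The function $\phi$ is a uniform limit of sums of products $g_0\otimes\dots\otimes g_n$ with $g_j\in C(K)$. For such a product,
$$\Omega_{g_0\otimes\dots\otimes g_n}=\mu(g_0)\,d\mu(g_1)\wedge\dots\wedge d\mu(g_n),$$
and the functions $\mu\mapsto\mu(g_j)$ lie in $\mathcal A$. By (\ref{loc}), (\ref{comass}) and (\ref{conv}), the integrals of $\zeta(\kappa/s)\Omega_\phi$ over $\tilde C_i$ converge to its integral over $\tilde T$. Lemma \ref{tail} gives $|[T]-h|\leq2c\,\epsilon\,V(h)$ for every $\epsilon>0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theo}\label{general}
Let $\Gamma$ be a torsion-free hyperbolic group, and let $h\in H_n(\Gamma;\Z)$ have infinite order, with $n\geq3$. There are a measure $\nu$ satisfying Theorem \ref{main}(1) and an integral cycle $T$ in $S_\nu/\Gamma$, with $[T]=h$ in $H_n(\Gamma;\R)$, such that:
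\begin{enumerate}
\item $\M(T)=V(h)$, and no cycle of the same class in $S_\nu/\Gamma$ has smaller mass. In particular, $T$ is mass-minimizing.
\item The preimage $\Sigma$ of $\spt T$ in $S_\nu\setminus F_\nu$ has finitely many $\Gamma$-orbits of components. The stabilizer $G$ of each component has $H_n(G;\R)\to H_n(\Gamma;\R)$ nonzero.
\end{enumerate}
\end{theo}

\begin{proof}
Let $T$ be the image under $q$ of the cycle in Proposition \ref{exist}. It has class $h$, and by (\ref{lower}) its mass is $V(h)$. Choose a countable invariant dense set $\{\mu_j\}_{j\geq1}$ in the preimage of $\spt T$, and put $\nu=\sum2^{-j}\mu_j$. Then $\nu$ is quasi-invariant and carried by $K_0$, and $T$ lies in the positive part of $S_\nu/\Gamma$.

The map $f\mapsto f^2\nu$ is equivariant and $1$-Lipschitz from $S_\nu$ to $\PP_0$, and it fixes $T$. So (\ref{lower}) and Lemma \ref{stokes} give (1). The same map shows that $f\in S_\nu$ has positive displacement unless $f^2\nu\in\mathcal V$. Hence $F_\nu$ consists of the vectors $\pm1_{\{\xi\}}/\nu(\{\xi\})^{1/2}$, where $\xi$ is an atom of $\nu$ with nontrivial stabilizer. Distinct such vectors are orthogonal or antipodal, and the quotient of their complement is smooth. Weak equivalence follows from (H4).

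For (2), note that Lemma \ref{density} applies to $T$. So each component $\Sigma_0$ of $\Sigma$ is open and closed in $\Sigma$, and $\tilde T\llcorner\Sigma_0$ has no boundary near any point of $\Sigma$. The set $\Sigma\cap\{\kappa\geq s\}$ is compact, by the density bound, Lemma \ref{quot}(1) and (\ref{loc}). A finite partition of unity now shows that $\tilde T\llcorner\Sigma_0$ is a local cycle.

Let $G$ be the stabilizer of $\Sigma_0$. By Lemma \ref{descent}, $\tilde T\llcorner\Sigma_0$ descends to a cycle in $\PP/G$. Its image $T_0$ in $\PP/\Gamma$ is the restriction of $T$ to the image of $\Sigma_0$. The class $[T_0]$ is nonzero, since otherwise $T-T_0$ would contradict (\ref{lower}). By Proposition \ref{approx}, it comes from $H_n(G;\Z)$. Nonzero integral classes have norm bounded below, so $\M(T_0)$ is bounded below. There are thus finitely many orbits of components.
\end{proof}

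\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to $h=[M]$. Only (3) remains to be proved. Write $T=\sum T_j$ according to the orbits of components, with stabilizers $G_j$ and classes $d_j[M]\neq0$. Since $H_n(G_j;\Z)=H_n(\tilde M/G_j;\Z)$, the index of $G_j$ is finite and divides $d_j$. So there are at most $\sum|d_j|$ components.

To bound this sum, we use the barycenter method of \cite{BCG95}. Suppose the curvature lies in $[-a^2,-1]$, and fix $o\in\tilde M$. Send $\mu\in\Delta_L$ to the minimum point of
$$x\longmapsto\sum_\gamma\mu(\gamma)\log\cosh d(x,\gamma o).$$
Let $w_\gamma$ be the gradient of $\log\cosh d(\cdot,\gamma o)$ at that point. The matrix $\mathcal H=\sum\mu(\gamma)w_\gamma\otimes w_\gamma$ has trace less than $1$, and the Hessian of the sum is at least $I-\mathcal H$. Differentiating $\sum\mu(\gamma)w_\gamma=0$, we bound the $n$-dimensional Jacobian of this equivariant map by
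$$\frac{2^n(\det\mathcal H)^{1/2}}{\det(I-\mathcal H)}\leq J:=\Big(\frac{4n}{(n-1)^2}\Big)^{n/2}.$$
The inequality is the algebraic lemma of \cite[Appendix B]{BCG95}, valid for $n\geq3$. By Proposition \ref{approx}, $\M(T_j)\geq|d_j|\Vol(M)/J$.

On the other hand, the volume entropy $\mathrm{ent}$ of $M$ is at most $(n-1)a$, and \cite{BCG91} gives
$$\spherevol(M)\leq(\mathrm{ent}^2/4n)^{n/2}\Vol(M)\leq a^n\Vol(M)/J.$$
Hence $\sum|d_j|\leq a^n$. This sum is odd because $\sum d_j=1$, so it equals $1$ if $a^n<3$.
\end{proof}

\section{Equivariant minimal submanifolds}\label{s6}

We now prove Theorem \ref{conj}. The ingredients are classical: the Kodaira map of a covering, the Hopf fibration, and tensor products of minimal immersions.

\subsection{The construction}

Choose a closed Riemann surface $Y$ whose fundamental group surjects onto $\Gamma$, and let $\tilde Y$ be the corresponding connected $\Gamma$-cover. Pull back to $\tilde Y$ a metric on $Y$ and a positive Hermitian line bundle $L$. Let $E$ be the Hilbert space of $L^2$ holomorphic sections of $K_{\tilde Y}\otimes L^k$. As a real representation, its dual $E^*$ is contained in $\lambda_\Gamma^{\oplus\infty}$.

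For large $k$, elements of $E$ take arbitrary $1$-jets at any two distinct points $y,y'$. To see this, choose weights $\psi_y\leq0$, supported in discs of a fixed radius and equal to $4\log|z|$ near $y$, whose Laplacians are bounded below independently of $y$. For large $k$, the $L^2$ estimate for $\bar\partial$ on complete K\"ahler manifolds \cite{Dem82} applies with the weight $\psi_y+\psi_{y'}$. It corrects a compactly supported smooth section, holomorphic near $y$ and $y'$, to an element of $E$ with the same $1$-jets.

Evaluation therefore defines an injective holomorphic immersion into $E^*$ of the dual line bundle minus its zero section. Its image is a $\Gamma$-invariant complex cone of real dimension $4$. This cone is minimal, because its coordinate functions are holomorphic and hence harmonic. Its link $\Sigma_3$ is a connected minimal $3$-manifold in the unit sphere, so $\Delta x=-3x$ on $\Sigma_3$. It is a circle bundle over $\tilde Y$, with $\Sigma_3=-\Sigma_3$ and $\Sigma_3/\Gamma$ compact.

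Let $\Gamma$ act trivially on $\R^{n-2}$, and set
$$\Sigma=\{x\otimes y:\ x\in\Sigma_3,\ y\in S^{n-3}\}\subset E^*\otimes_\R\R^{n-2}.$$
This is the injectively immersed image of the connected manifold $(\Sigma_3\times S^{n-3})/\pm1$. The induced metric is the product metric, and $\Delta(x\otimes y)=-n\,x\otimes y$. So $\Sigma$ is minimal in the unit sphere \cite{Tak66}.

Matrix coefficients of $\lambda_\Gamma^{\oplus\infty}$ tend to zero at infinity, uniformly on compact sets of vectors. As $\Sigma/\Gamma$ is compact, it follows that $\Sigma$ is properly embedded. Finally, $\lambda_\Gamma^{\oplus\infty}$ is weakly equivalent to $\lambda_\Gamma$.

\subsection{Local minimality and indecomposability}

In finite dimensions, small pieces of minimal submanifolds are known to minimize mass; see for instance \cite{LM96}. We give a calibration argument in the Hilbert sphere.

Near $x\in\Sigma$, let $p$ be the nearest point projection onto $\Sigma$, let $r$ be the distance to $\Sigma$, and let $\mathrm{vol}$ be a local volume form. Minimality gives $|p^*\mathrm{vol}|\leq1+c_0r^2$. Choose an $(n-1)$-form $\beta$ on $\Sigma$ with $\beta(x)=0$ and $d\beta=-(c_0+1)\mathrm{vol}$. The form
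$$\omega=p^*\mathrm{vol}+d(r^2p^*\beta)=(1-(c_0+1)r^2)\,p^*\mathrm{vol}+2r\,dr\wedge p^*\beta$$
is smooth and closed. Its two terms are orthogonal, so $|\omega|^2\leq1-r^2+c\,r^2|\beta|^2$. This is at most $1$ in a small ball about $x$.

Thus $\omega$ calibrates $\Sigma$ in that ball. The sphere has a $1$-Lipschitz retraction onto a small closed ball, obtained by folding the radial coordinate. Hence a small disc of $\Sigma$ minimizes mass among all integral currents in the sphere with the same boundary. So $\Sigma$ is a minimal surface in the sense of the introduction.

Let $\Sigma'\subset\Sigma$ be a nonempty $n$-dimensional minimal surface. It is locally the support of an $n$-current without boundary in the $n$-manifold $\Sigma$. By the constancy theorem, it is open in $\Sigma$. It is also closed, so $\Sigma'=\Sigma$. This proves Theorem \ref{conj}.\qed

\section{Appendix}

\subsection{Integral currents}

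Mass measures are assumed to be concentrated on $\sigma$-compact sets. In a Hilbert space, an integer rectifiable current is given by integration over an oriented rectifiable set with integer multiplicity \cite{AK00}. We use slicing, the homotopy formula and the isoperimetric inequality in Hilbert spaces \cite{AK00,Wen05}, together with the following two theorems.

\emph{Wenger's theorem} \cite{Wen11}. Consider integral $n$-currents in complete metric spaces, with uniformly bounded mass, boundary mass and diameter of support. A subsequence can be embedded isometrically in one complete space so as to converge in flat distance to an integral current.

\emph{Ekeland's principle} \cite{Eke74}. Let $\Phi\geq0$ be continuous on a complete metric space, and let $x_0$ be a point. There is $x$ with $\Phi(x)\leq\Phi(x_0)$ and $\Phi(x)\leq\Phi(y)+\frac12d(x,y)$ for all $y$.

We also need a standard truncation.

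\begin{lemme}\label{trunc}
Let $T$ be an integral current in a complete metric space, let $A_0$ be compact, and let $\eta>0$. There is a compact set $A\supset A_0$ such that $T'=T\llcorner A$ is integral and $\M(T-T')+\M(\partial T-\partial T')\leq2\eta$.
\end{lemme}

\begin{proof}
Put $T_0=T$. Given $T_{j-1}$, choose a finite set $E_j$ whose $2^{-j}$-neighborhood contains $A_0$ and has complement of measure at most $4^{-j}\eta$ for $\|T_{j-1}\|+\|\partial T_{j-1}\|$. Choose $t_j\in(2^{-j},2^{1-j})$ at which the slice by $\dist(\cdot,E_j)$ has mass at most $2^{-j}\eta$. Let $T_j=T_{j-1}\llcorner\{\dist(\cdot,E_j)\leq t_j\}$. The changes in the current and its boundary have total mass at most $\sum_j(2^{-j}+4^{-j})\eta$. The limit is the restriction of $T$ to $A=\bigcap_j\{\dist(\cdot,E_j)\leq t_j\}$, which is closed and totally bounded.
\end{proof}

\subsection{Hyperbolic groups and their representations}

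Let $\Gamma$ be a non-elementary torsion-free hyperbolic group.

\medskip\noindent
\textbf{(H1)} The action on $K^{(m)}$ is proper for $m\geq3$, and cocompact for $m=3$. The centralizer of a nontrivial element is the unique maximal cyclic subgroup containing it. This subgroup is malnormal, has exactly two fixed points in $K$, and is the stabilizer of each of them. The groups $H_n(\Gamma;\Z)$ are finitely generated. See \cite{GH90}.

\medskip\noindent
\textbf{(H2)} There is a left-invariant, roughly geodesic metric $|x-y|$ on $\Gamma$, quasi-isometric to a word metric, whose Gromov products satisfy
$$e^{-(x|y)_p}\leq e^{-(x|z)_p}+e^{-(z|y)_p}.$$
A multiple of the Green metric has these properties \cite{BHM11,NS16}. The Gromov product extends continuously to $K$, and $(x|y)_p\geq\min\{(x|z)_p,(z|y)_p\}-\log2$. Being roughly geodesic provides $R_0$ such that, for $0\leq t\leq|x-y|$, some $p$ has $(x|y)_p\leq R_0$ and $|(p|y)_x-t|\leq R_0$.

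\medskip\noindent
\textbf{(H3)} There is $k$ such that $x^k$ and $y^{-1}x^ky$ generate a free group of rank two whenever $x$ and $y$ do not commute. This is due to Delzant \cite{Del96}; see \cite[Theorem 5.2]{Son24}.

\medskip\noindent
\textbf{(H4)} The action on $K$ is topologically amenable \cite{Ada94}, \cite[Section 5.3]{BO08}. That is, for finite $F\subset\Gamma$ and $\epsilon>0$, there are a finite $E\subset\Gamma$ and a continuous $m:K\to\Prob(E)$ with $\|\gamma m_\xi-m_{\gamma\xi}\|_1\leq\epsilon^2$ for all $\gamma\in F$ and $\xi\in K$.

For quasi-invariant $\nu$, the isometry $(Vf)(\xi,x)=f(\xi)m_\xi(x)^{1/2}$ then intertwines the representation $\rho$ on $L^2(K,\nu)$ with $\rho\otimes\lambda_\Gamma$, up to $\epsilon$ on $F$. As $\rho\otimes\lambda_\Gamma$ is a multiple of $\lambda_\Gamma$, the representation $\rho$ is weakly contained in $\lambda_\Gamma$. Since $\Gamma$ is $C^*$-simple \cite{dlH07}, the two are weakly equivalent.

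\medskip\noindent
\textbf{(H5)} Every class in $H^n(\Gamma;\R)$ with $n\geq2$ has a bounded representative \cite{Min01}.

\end{document}
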